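# Conformal Ricci Flow from Rough Initial Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Sobolev regularity needed to solve the initial value problem for Fischer's conformal Ricci flow equations
$$\frac{\partial g}{\partial t}+2\Big(\mathrm{Ric}(g)+\frac1n g\Big)=-pg,\qquad R(g)=-1$$
on a closed manifold of dimension $n\ge3$. Fischer obtained local existence in $H^s$ for $s>\frac n2+2$ and uniqueness for $s>\frac n2+3$. We prove both for every $s>\frac n2$. More generally, a Hölder continuous metric is the initial value of a conformal Ricci flow if and only if, in harmonic coordinates, it is of class $H^1$ and has scalar curvature $-1$. The flow is then unique. At $s=\frac n2$, existence and uniqueness persist for continuous metrics in the DeTurck gauge. For $s<\frac n2$ existence fails, even for continuous metrics of class $W^{1,n}$.

## 1. Introduction and background

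### 1.1 The conformal Ricci flow equations

Let $M$ be a smooth closed connected $n$-manifold, $n\ge3$. We write $\mathcal M_{-1}$ for the smooth metrics of scalar curvature $-1$, and $\mathcal M^s_{-1}$ for those of class $H^s$. Our Laplacian is $\Delta_g=\operatorname{div}\operatorname{grad}$, opposite in sign to that of [8]. With $E=\mathrm{Ric}(g)+\frac1ng$, the conformal Ricci flow equations are
$$\partial_tg=-2E-pg,\qquad R(g)=-1.\tag{1.1}$$
For a smooth solution, $E$ is trace-free and divergence-free, and by [8]
$$L_gp:=-(n-1)\Delta_gp+p=2|E|^2,\qquad p\ge0,\qquad \partial_t\,d\mu_g=-\tfrac n2\,p\,d\mu_g.\tag{1.2}$$

Since (1.1) is covariant, the pullback of a smooth solution by a rough diffeomorphism stays rough for all time. The following definition allows for this.

**Definition 1.1.** Let $g_0$ be a continuous metric. A **conformal Ricci flow with initial value** $g_0$ is a family of metrics $g(t)$, continuous on $M\times[0,T)$ with $g(0)=g_0$, such that $g(t)=f^*\bar g(t)$ for $t>0$. Here $f$ is a fixed $C^1$ diffeomorphism of $M$, and $(\bar g,\bar p)$ is a smooth solution of (1.1) on $M\times(0,T)$. The conformal pressure of $g$ is $p=\bar p\circ f$.

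### 1.2 Summary

We prove the following.

1. For every $s>\frac n2$ and $g_0\in\mathcal M^s_{-1}$, the equations (1.1) have a unique local solution that is continuous into $H^s$ (Theorem 4.4).
2. A Hölder continuous metric is the initial value of a conformal Ricci flow if and only if, in harmonic coordinates, it is of class $H^1$ with $R=-1$. The flow is unique. This covers every $g_0\in C^\alpha\cap H^1$, $\alpha>0$, with $R(g_0)=-1$ (Theorem 4.3).
3. In the DeTurck gauge, existence and uniqueness hold on a scale-invariant Kato class containing $C^0\cap H^{n/2}$ (Theorem 4.1).
4. For every $s<\frac n2$ there are metrics in $C^0\cap W^{1,n}\cap H^s$ with $R=-1$ from which no flow starts, with or without the DeTurck gauge (Theorem 5.1).

Thus the exponent $\frac n2$ cannot be lowered, and Hölder continuity cannot be weakened to continuity.

### 1.3 Some comparisons with earlier work

Fischer's result is [8, Theorem 4.1]. Lu, Qing and Zheng [17] adapted DeTurck's gauge [7] to (1.1). They proved existence for $C^{4,\alpha}$ data of any constant scalar curvature for which the pressure operator is invertible. Uniqueness of smooth solutions is due to them and to Bell [2]. We use these smooth results as our starting point.

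The classical Ricci–DeTurck flow starts from every continuous metric (Simon [22], Koch–Lamm [12], Burkhardt-Guim [3]). Energy estimates for it with Sobolev data appear in Chu–Lee [4] and Litzinger–Simon [15], and Morrey data are treated by Lee–Liu [13]. These results do not carry over to (1.1), because the pressure is nonlocal and quadratic in the curvature. Heuristically, $\int p\,dt$ is the Newtonian potential of $|\nabla g_0|^2$, which explains both item 3 and item 4.

Three further ideas come from elsewhere. The computation in Proposition 2.1 is a local form of Bartnik's positive mass argument for nearly flat metrics [1]. Proposition 3.4 is modelled on weak–strong uniqueness for the Navier–Stokes equations. Section 5 uses the fact that $C^0$-small perturbations can lower scalar curvature, due to Lohkamp [16]; see Wan [25] for a recent high-frequency version.

## 2. The space $\mathcal M_{-1}$ at low regularity

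Fix a smooth metric $b$, with distance $d$ and balls $B(x,r)$. In this section $\nabla$ is the connection of $b$.

The Ricci tensor has the local form $\partial(A(g)\partial g)+B(g)\partial g\,\partial g$. For $g\in C^0\cap H^1$ it is therefore defined in $H^{-1}+L^1$, depends continuously on $g$, and can be multiplied by functions in $C^0\cap H^1$ [9]. The usual identities persist by approximation, including covariance under diffeomorphisms of class $C^1\cap H^2$. We shall use
$$\sqrt g\,R=\partial_k\big(\sqrt g\,(g^{ij}\Gamma^k_{ij}-g^{ik}\Gamma^j_{ij})\big)+\sqrt g\,g^{ij}(\Gamma^k_{il}\Gamma^l_{jk}-\Gamma^k_{ij}\Gamma^l_{kl}),\tag{2.1}$$
and the fact that, at a point where $g_{ij}=\delta_{ij}$,
$$g^{ij}\Gamma^k_{il}\Gamma^l_{jk}=-\tfrac14|\partial g|^2+\tfrac12\,\partial_lg_{ki}\,\partial_kg_{li}.\tag{2.2}$$

Set
$$\|V\|_K=\sup_x\int_Md(x,\cdot)^{2-n}|V|,\qquad \|h\|_{\mathcal K}=\|h\|_\infty+\big\||\nabla h|^2\big\|_K^{1/2}.$$
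The **Kato class** $\mathcal K$ is the closure of the smooth tensors in $\|\cdot\|_{\mathcal K}$. Mollification shows that it contains every continuous $h$ satisfying a Morrey bound
$$\int_{B(x,r)}|\nabla h|^2\le Cr^{n-2+\alpha}\qquad\text{for all }x,r,\text{ with some }0<\alpha<1.\tag{2.3}$$
This bound holds in $W^{1,q}$ for $q>n$, hence in $H^s$ for $s>\frac n2$. Hardy's inequality $\int d^{2-n}f^2\le C\|f\|^2_{H^{n/2-1}}$ gives $C^0\cap H^{n/2}\subset\mathcal K$.

For fixed $\mu>0$, the Green function of $-\Delta_g+\mu$ is bounded above and below by multiples of $d^{2-n}$, uniformly over smooth metrics with $\Lambda^{-1}b\le g\le\Lambda b$. This follows from the Gaussian bounds of [21]. For $V\ge0$, using $(1-\Delta)^{-1}V$ as a positive supersolution then gives
$$\int Vf^2\le C\|V\|_K\|f\|^2_{H^1}.\tag{2.4}$$

A $C^\alpha$ metric has harmonic coordinates of class $C^{1,\alpha}$ near each point, with $C^{2,\alpha}$ transition maps [24]. Consider the condition

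**(H)** *In its harmonic coordinates, $g_0$ is of class $H^1$ and $R(g_0)=-1$.*

**Proposition 2.1 (The constraint improves regularity).** *Let $g_0\in C^\alpha$, $0<\alpha<1$. If $g_0\in H^1$ and $R(g_0)=-1$, then (H) holds. If (H) holds, then the pushforward of $g_0$ by a suitable $C^1$ diffeomorphism of $M$ lies in $C^\alpha\cap H^1$, has scalar curvature $-1$, and satisfies (2.3).*

**Proof.** By difference quotients, a $C^1$ harmonic function of a metric in $C^0\cap H^1$ is locally of class $H^2$. This gives the first claim.

Assume (H), and write $g=g_0$ in harmonic coordinates with $g=\delta$ at the centre of a ball $B_{2r}$. On this ball $|g-\delta|\le\omega:=Cr^\alpha$. Put $\lambda=\log\sqrt{\det g}=O(\omega)$. Since $g^{ij}\Gamma^k_{ij}=0$, formula (2.1) reads $R=-\Delta_g\lambda+g^{ij}\Gamma^k_{il}\Gamma^l_{jk}$.

Let $\chi$ be a standard cutoff for $B_r\subset B_{2r}$. Testing against $\chi^2e^{-\lambda}d\mu_g=\chi^2dx$ gives
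$$-\int\chi^2=\int g^{ij}\partial_i\lambda\,\partial_j\chi^2+\int\chi^2\big(g^{ij}\Gamma^k_{il}\Gamma^l_{jk}-|d\lambda|_g^2\big).$$
Work modulo errors of size $C\omega\big(r^{n-2}+\int\chi^2|\partial g|^2\big)$. The first integral on the right is such an error, as one sees by replacing $g^{ij}$ with $\delta^{ij}$ and integrating by parts. Two integrations by parts replace $\int\chi^2\partial_lg_{ki}\partial_kg_{li}$ with $\int\chi^2\sum_i(\partial_kg_{ki})^2$. The harmonic condition gives $\partial_kg_{ki}=\partial_i\lambda+O(\omega|\partial g|)$. Hence, by (2.2),
$$\int\chi^2\big(\tfrac14|\partial g|^2+\tfrac12|\partial\lambda|^2\big)\le Cr^n+C\omega\Big(r^{n-2}+\int\chi^2|\partial g|^2\Big).$$
For small $r$ this is (2.3).

The harmonic atlas is $C^{2,\alpha}$-compatible with a smooth structure, and (2.3) holds in that structure. The resulting smooth manifold is $C^1$-diffeomorphic to $M$, and therefore smoothly diffeomorphic to $M$. ∎

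Put $a=\frac{4(n-1)}{n-2}$ and $N=\frac{n+2}{n-2}$.

**Proposition 2.2 (Conformal correction).** *Let $\hat g$ be smooth with $\Lambda^{-1}b\le\hat g\le\Lambda b$, and let $f=R(\hat g)+1$. If $\|f\|_K$ is small in terms of $b$ and $\Lambda$, there is a smooth $\psi$ with $(1+\psi)^{4/(n-2)}\hat g\in\mathcal M_{-1}$ and $\|\psi\|_{\mathcal K}\le C\|f\|_K$.*

**Proof.** The required equation is
$$-a\Delta_{\hat g}\psi+(N-1)\psi=-f(1+\psi)-\big[(1+\psi)^N-1-N\psi\big].\tag{2.5}$$
By the Green function bound, the contraction principle gives a solution with $\|\psi\|_\infty\le C\|f\|_K$. It is smooth by elliptic regularity. To bound the gradient, apply $(1-\Delta_{\hat g})^{-1}$ to the identity $2|d\psi|^2=\Delta_{\hat g}\psi^2-2\psi\Delta_{\hat g}\psi$. ∎

**Proposition 2.3 (Smooth approximation).** *Every metric $g_0\in\mathcal K$ with $R(g_0)=-1$ is the limit in $\mathcal K$ of metrics in $\mathcal M_{-1}$ that are conformal to mollifications of $g_0$.*

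**Proof.** Let $S_\nu=\sum_i\chi_i\,(\rho_\nu*\cdot)$ be mollification at scale $\nu$, defined with finitely many charts and a partition of unity. Then $S_\nu g_0\to g_0$ in $\mathcal K$. By Proposition 2.2, it suffices to prove that
$$T_\nu(g):=R(S_\nu g)-S_\nu R(g)$$
tends to zero in $\|\cdot\|_K$ at $g=g_0$. This is clear when $g$ is smooth. So it is enough to show that the maps $T_\nu$ are Lipschitz near $g_0$ in $\mathcal K$, uniformly in $\nu$.

Write $R(g)=\partial(A(g)\partial g)+B(g)\partial g\,\partial g$. Then $T_\nu(g)(x)$ is the sum of
$$\sum_i\chi_i(x)\int\partial\rho_\nu(x-y)\,\big[A(S_\nu g(x))-A(g(y))\big]\,\partial g(y)\,dy$$
and of terms that are at most quadratic in mollified first derivatives, or are mollifications of terms at most quadratic in first derivatives.

Let $m(h)(x)^2$ be the mean of $|h|^2+|\nabla h|^2$ over $B(x,C\nu)$. The bracket is a smooth multiple of $S_\nu g(x)-g(y)$. By Poincaré's inequality, the root mean square in $y$ of $S_\nu h(x)-h(y)$ is at most $C\nu\,m(h)(x)$. Consequently
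$$|T_\nu(g)-T_\nu(g')|\le C\|g-g'\|_\infty\,m(g)^2+C\,m(g-g')\big(m(g)+m(g')\big).$$
Since $\|m(h)^2\|_K\le C\|h\|^2_{\mathcal K}$, the claim follows. ∎

## 3. The conformal Ricci flow equations in the DeTurck gauge

### 3.1 The gauged equations

With $W^k=g^{ij}(\Gamma(g)-\Gamma(b))^k_{ij}$, the gauged system is
$$\partial_tg=-2E-pg+\mathcal L_Wg,\qquad R(g)=-1.\tag{3.1}$$
It has a smooth short-time solution for each initial value in $\mathcal M_{-1}$. This is [17], followed by the usual Schauder bootstrap. The solution can be continued as long as it is uniformly equivalent to $b$ and its spatial derivatives are bounded. If $\Phi_t$ is the flow of $-W$, then $\Phi_t^*g$ is the unique smooth solution of (1.1) with the same initial value [2, 17].

Along (1.1), the variation formula for the Ricci tensor gives
$$\partial_tE=\Delta_gE+\tfrac{n-2}2\,\mathrm{Hess}_g\,p+\mathrm{Rm}*E-\tfrac2nE+\big(\tfrac12\Delta_gp-\tfrac1np\big)g.\tag{3.2}$$
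Along (3.1) one adds $\mathcal L_WE$.

A **weak solution** of (3.1) on $[0,T]$ is a family of metrics $g\in C^0(M\times[0,T])\cap L^2_{\rm loc}((0,T];H^1)$ that satisfies (3.1) in distributions for $t>0$, with some locally integrable $p$.

Let $c$ be a smooth **reference metric** with $\Lambda^{-1}b\le c\le\Lambda b$. From now on $\nabla$, $\Delta$, norms and integrals refer to $c$ unless stated otherwise. Write
$$u=\log(c^{-1}g)=\sigma+\phi I,\qquad\operatorname{tr}\sigma=0.$$
Thus $\sigma$ is the conformal class of $g$ and $e^\phi$ is the conformal factor. The system (3.1) becomes
$$\partial_tu=g^{ij}\nabla_i\nabla_ju+Q-pI,\tag{3.3}$$
$$(n-1)\Delta\phi=\operatorname{div}\operatorname{div}\sigma+A(u)\nabla^2u+Q',\qquad A(0)=0.\tag{3.4}$$
Both $Q$ and $Q'$ have the form $A_2(u)(\nabla u,\nabla u)+A_1(x,u)\nabla u+A_0(x,u)$. The functions $A$ and $A_2$ are smooth and universal, while $A_1$ and $A_0$ are smooth and depend on $b$ and $c$. The pressure is absent from the trace-free part of (3.3).

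Throughout, $\epsilon$ is small in terms of $b$ and $\Lambda$, and constants $C$ depend only on $b$ and $\Lambda$. Constants $C_*$ and times $T_*\le1$ may also depend on $c$ and $\epsilon$. Below some scale, $c$ is as close to flat as we wish. A partition of unity at that scale transfers Euclidean inequalities to $(M,c)$, with a constant $C$ on the top-order terms and $C_*$ on the others.

### 3.2 A priori estimates

In Propositions 3.1–3.3, $g$ is a smooth solution of (3.1) on $[0,T]$, with $T\le T_*$ and $|u|\le\epsilon$. By (1.2) and the Green function bound, for $r\le1$ we have
$$r^{-n}\int_{B(x,r)}p\ \asymp\ \int\big(d(x,\cdot)^2+r^2\big)^{1-n/2}|E|^2.\tag{3.5}$$

**Proposition 3.1 (Interior regularity).** *We have $t(|\nabla u|^2+|\nabla^2u|+p)\le C\epsilon^{1/3}<1$. Moreover, $t^{k/2}|\nabla^ku|+t^{1+k/2}|\nabla^kp|\le C_{*,k}$ for every $k$.*

**Proof.** *Step 1: the mean pressure.* Let $\chi=e^{-d(x,\cdot)/r}$ with $r^2\le T$. Testing (3.3) with $\chi^2u$ gives
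$$\frac d{dt}\int\chi^2|u|^2+\int\chi^2|\nabla u|^2\le\frac C{r^2}\int\chi^2|u|^2+C\epsilon\int\chi^2p+C_*r^n.\tag{3.6}$$
Testing with $\chi^2I$ gives
$$\frac d{dt}\int\chi^2\phi+\int\chi^2p\le C\int\chi^2\big(|\nabla u|^2+r^{-1}|\nabla u|\big)+C_*r^n.$$
Let $J$ be a time interval of length $r^2$, and put $X=r^{-n}\int_J\int\chi^2|\nabla u|^2$ and $Y=r^{-n}\int_J\int\chi^2p$. For small $T_*$ we get $X\le C\epsilon^2+C\epsilon Y$ and $Y\le C(\epsilon+X+X^{1/2})$. Thus $Y\le C\epsilon$, and so
$$\int_J\int_{B(x,r)}p\le C\epsilon r^n.\tag{3.7}$$

*Step 2: derivatives.* Put $\Theta(t)=\sup_M(|\nabla u|^2+|\nabla^2u|+p)$, and suppose that $t\Theta(t)\le1$ on $[0,t_0]$. Let $r^2=t_0/2$ and $J=[t_0-r^2,t_0]$, so that $\Theta\le r^{-2}$ on $J$.

Rescale to $r=1$. Alternating interior $L^q$ estimates for the pressure equation (1.2) and for the spatial derivatives of (3.3) bounds all spatial derivatives of $u$ and $p$ at time $t_0$. In the original scale, $|\nabla^3u(t_0)|\le Cr^{-3}$. Interpolation with $|u|\le\epsilon$ then gives, at time $t_0$,
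$$|\nabla u|^2+|\nabla^2u|+|E|\le C\epsilon^{1/3}r^{-2}.$$

*Step 3: the pressure at time $t_0$.* In this step norms and integrals refer to $g$. Put $\rho=(d(x,\cdot)^2+r^2)^{1/2}$ and $\mathcal I(t)=\int\rho^{2-n}|E|^2$. By (3.5) and (3.7), $\int_J\mathcal I\le C\epsilon$.

On $J$ we have $|\mathrm{Rm}|+p+|W|^2\le Cr^{-2}$. Since $E$ is trace-free and divergence-free, (3.2) gives
$$\mathcal I'\le Cr^{-2}\mathcal I+C\int\rho^{1-n}|E||\nabla p|\le Cr^{-2}\mathcal I+Cr^2\int\rho^{-n}|\nabla p|^2.$$
Test the pressure equation with $\rho^{-n}p$ and use $p\le r^{-2}$. This gives
$$r^2\int\rho^{-n}|\nabla p|^2\le Cr^{-2}\mathcal I+C\int\rho^{-n-2}p.$$
By (3.7) and a covering by balls of radius $r$, the last term has time integral at most $C\epsilon r^{-2}$. Hence $\mathcal I(t_0)\le C\epsilon r^{-2}$, and
$$p(x,t_0)\le C\mathcal I(t_0)+Cr^2\sup|E(t_0)|^2\le C\epsilon^{2/3}r^{-2}.$$

Therefore $t_0\Theta(t_0)\le C\epsilon^{1/3}<1$. By continuity this holds for all $t_0\le T$. Step 2 gives the higher derivative bounds. ∎

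**Proposition 3.2 (Weighted energy).** *Let $w=(d(x,\cdot)^2+\tau)^{-m/2}$, where $0\le m\le n-1$ and $0<\tau\le T$. Then*
$$\sup_{t\le\tau}\int w|\nabla\sigma|^2+\int_0^\tau\!\!\int w\big(|\nabla^2u|^2+|\nabla u|^4+|E|^2\big)\le C\int w|\nabla\sigma(0)|^2+C_*\tau.$$

**Proof.** These weights have uniformly bounded integrals and uniformly bounded Muckenhoupt $A_2$ constants. So Calderón–Zygmund operators and the maximal operator $\mathrm M$ are uniformly bounded on $L^2(w)$ [23, Chapter V]. We also use the pointwise inequality $|\partial f|^2\le C\|f\|_\infty\mathrm M(\partial^2f)$ of [19]. For tensors with $|f|\le C\epsilon$, these facts give
$$\int w|\nabla^2f|^2\le C\int w|\Delta f|^2+C_*\int w(1+|\nabla f|^2),$$
$$\int w|\nabla f|^4\le C\epsilon^2\int w|\nabla^2f|^2+C_*.$$
Apply the first inequality to $\sigma$ and $\phi$, use (3.4) to bound $\Delta\phi$, and apply the second to $u$. After absorption,
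$$\int w\big(|\nabla^2u|^2+|\nabla u|^4\big)\le C\int w|\Delta\sigma|^2+C_*.\tag{3.8}$$

By (3.3), $\partial_t\sigma=\Delta\sigma+Z$ with $|Z|\le C\epsilon|\nabla^2u|+C|\nabla u|^2+C_*$. Thus $\int w|Z|^2\le C\epsilon^2\int w|\Delta\sigma|^2+C_*$. Since $|\nabla w|\le C\tau^{-1/2}w$, we obtain
$$\frac d{dt}\int w|\nabla\sigma|^2+\frac12\int w|\Delta\sigma|^2\le\frac C\tau\int w|\nabla\sigma|^2+C_*.$$
Now use Gronwall's inequality, (3.8), and $|E|\le C(|\nabla^2u|+|\nabla u|^2)+C_*$. ∎

**Proposition 3.3 (Trapping).** *There is $\delta\in(0,\epsilon)$, depending only on $\epsilon$, $b$ and $\Lambda$, such that $|u|\le\epsilon/2$ on $[0,T]$ whenever $|u(0)|\le\delta$ and*
$$\Pi:=\sup_{x\in M,\ \tau\le T}\ \tau^{-n/2}\int_0^\tau\!\!\int_{B(x,\sqrt\tau)}p\ \le\ \delta.$$

**Proof.** Apply Gronwall's inequality to (3.6) on $[0,t]$, with $r^2=t$. This gives $r^{-n}\int\chi^2|u(t)|^2\le C\delta+C_*t$. If $|u(x,t)|>\epsilon/2$, the bound $|\nabla u|\le r^{-1}$ makes the left side at least $\epsilon^{n+2}/C$. That is impossible for small $\delta$ and $T_*$. ∎

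### 3.3 Stability

**Proposition 3.4 (Weak–strong stability).** *There is $\epsilon_1=\epsilon_1(n)>0$ with the following property. Let $g_1,g_2$ be weak solutions of (3.1) such that $|u_1|,|u_2|\le\epsilon_1$ and, for almost every $t$,*
$$\int|\nabla u_1|^2f^2\le\epsilon_1\|f\|^2_{H^1}\qquad\text{for all }f.\tag{3.9}$$
*Write $z=u_2-u_1=\xi+vI$ with $\operatorname{tr}\xi=0$. Then*
$$\frac d{dt}\|\xi\|^2_{L^2}+\frac1{C(n)}\|z\|^2_{H^1}\le C_*\|\xi\|_{L^2}^2.\tag{3.10}$$

**Proof.** Here $C$ depends only on $n$. We first control $v$ by means of the constraint. Let $g_3=e^{-v}g_2$, which has the same volume element as $g_1$. The conformal change formula and $R(g_1)=R(g_2)=-1$ give
$$-(n-1)\Delta_{g_3}v+(e^v-1)-\tfrac{(n-1)(n-2)}4|dv|^2_{g_3}=R(g_1)-R(g_3).$$
Test this with $v\,d\mu_{g_1}$. Since $v$ is small, the left side is at least $\|v\|^2_{H^1}/C$. For the right side, note that
$$\int R(g)\,v\,d\mu_g=\int\big[B_1(u)(\nabla u,\nabla v)+v\,B_2(u)(\nabla u,\nabla u)+v\,B_0(x,u)\big],$$
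where $B_1$ and $B_2$ are universal. The metrics $g_1$ and $g_3$ correspond to $u_1$ and $u_1+\xi$. So the right side is at most
$$C\int\big(|\nabla\xi|+|\xi||\nabla u_1|\big)|\nabla v|+C\int|v|\big(|\nabla\xi|^2+|\nabla\xi||\nabla u_1|+|\xi||\nabla u_1|^2\big)+C_*\int|v||\xi|.$$
Using (3.9) and $|v|\le C\epsilon_1$, we conclude that
$$\|z\|^2_{H^1}\le C\|\nabla\xi\|^2_{L^2}+C_*\|\xi\|^2_{L^2}.\tag{3.11}$$

Next write the trace-free parts of (3.3) in divergence form, subtract them, and test with $\xi$. The chain rule and the energy identity are justified by mollifying in time, because $g_i\in C^0\cap L^2_tH^1$ and $\partial_tg_i\in L^2_tH^{-1}+L^1$, locally for $t>0$. We obtain
$$\begin{aligned}\frac d{dt}\|\xi\|_{L^2}^2+\|\nabla\xi\|_{L^2}^2\le{}&C\int|z||\nabla u_1||\nabla\xi|+C\int|\xi|\big(|\nabla z|^2+|\nabla z||\nabla u_1|+|z||\nabla u_1|^2\big)\\&+C_*\int|\xi|\big(|\nabla z|+|z||\nabla u_1|+|z|\big)\\ \le{}&C\epsilon_1^{1/2}\|z\|^2_{H^1}+C_*\|\xi\|_{L^2}\|z\|_{H^1}.\end{aligned}$$
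Together with (3.11), this proves (3.10). ∎

## 4. Local existence and uniqueness for the conformal Ricci flow equations

### 4.1 The critical class

**Theorem 4.1 (Existence and uniqueness in the Kato class).** *Let $g_0\in\mathcal K$ be a metric with $R(g_0)=-1$. For instance, $g_0$ may be any continuous metric in $H^{n/2}$ with $R(g_0)=-1$. For some $T>0$, the system (3.1) has a solution with initial value $g_0$ that is continuous on $M\times[0,T]$ and smooth for $t>0$. Every weak solution with this initial value agrees with it on their common interval.*

**Proof.** Let $g_j$ be the smooth solutions starting from the approximations of Proposition 2.3. Given $\epsilon$, choose $c$ so close to $g_0$ in $\mathcal K$ that $\|u_j(0)\|_\infty$ and $\||\nabla u_j(0)|^2\|_K$ are much smaller than $\delta$ for large $j$.

As long as $|u_j|\le\epsilon$, (3.5) and Proposition 3.2 with $m=n-2$ give
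$$\Pi\le C\big\||\nabla\sigma_j(0)|^2\big\|_K+C_*T\le\delta,$$
provided $T_*$ is small. By Propositions 3.3 and 3.1 and a continuity argument, $g_j$ exists on $[0,T_*]$ with $|u_j|\le\epsilon$. A subsequence converges, with all spatial derivatives, locally uniformly for $t>0$. The limit $g$ is smooth there by (1.2) and (3.3).

The same argument applies to the same sequence with $\epsilon$ arbitrarily small, on a shorter interval. Hence $g(t)\to g_0$ uniformly as $t\to0$. The estimates of Propositions 3.1 and 3.2 pass to the limit.

We now verify (3.9) for $g$ at small times. Split the integral defining the Kato norm at distance $\sqrt t$. Proposition 3.1 on the inner part and Proposition 3.2 on the outer part give
$$\big\||\nabla\sigma(t)|^2\big\|_K\le C\epsilon^{1/3}+C_*t.$$
Put $\omega=\|u(t)-u(0)\|_\infty$, and test (3.4) with $f^2(\phi(t)-\phi(0))$. After absorption,
$$\int f^2|\nabla\phi(t)|^2\le C\int f^2\big(|\nabla\sigma(t)|^2+|\nabla\phi(0)|^2\big)+C\omega^2\int|\nabla f|^2+C_*\omega\int f^2.$$
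Since $\omega\to0$ as $t\to0$, (2.4) yields (3.9) if first $\epsilon$ and then $t$ are small.

Any other weak solution with initial value $g_0$ satisfies $|u|\le\epsilon_1$ for a short time. So (3.10), integrated from $t_1\downarrow0$, shows that the two solutions agree for a short time. At a later time $t_1$, repeat the argument with $c=g(t_1)$. ∎

### 4.2 Hölder continuous initial metrics

We first show that every flow in the sense of Definition 1.1 can be put into the DeTurck gauge.

**Proposition 4.2 (Change of gauge).** *Let $g$ be a conformal Ricci flow with continuous initial value $g_0$. For a short time, $g(t)=\Phi_t^*\tilde g(t)$, where:*

- *$\tilde g$ is a weak solution of (3.1) with initial value $g_0$, is smooth for $t>0$, and satisfies the bounds of Proposition 3.1;*
- *for $t>0$ the $\Phi_t$ are $C^1$ diffeomorphisms with $\partial_t\Phi_t=-W\circ\Phi_t$, and $\Phi_t\to\mathrm{id}$ uniformly as $t\to0$.*

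**Proof.** Write $g=f^*\bar g$. Choose smooth diffeomorphisms $f_j\to f$ in $C^1$ and times $t_j\downarrow0$. Then $g_j(t)=f_j^*\bar g(t_j+t)$ are smooth solutions of (1.1) converging uniformly to $g$. Let $\tilde g_j$ solve (3.1) with initial value $g_j(0)$, so that $g_j=\Phi_{j,t}^*\tilde g_j$ by smooth uniqueness.

Choose $c$ uniformly close to $g_0$. As long as $\tilde g_j$ satisfies $|u|\le\epsilon$, Proposition 3.1 gives $|W|\le Ct^{-1/2}$. So $\Phi_{j,t}$ moves points by at most $C\sqrt t$. The last identity in (1.2) now gives
$$\int_0^\tau\!\!\int_{B(x,\sqrt\tau)}\tilde p_j\le C\int_0^\tau\!\!\int_{B(x,C\sqrt\tau)}p_j\,d\mu_{g_j}\le C\tau^{n/2}\|g_j(\tau)-g_j(0)\|_\infty.$$
Thus $\Pi\le\delta$ on a short interval independent of $j$. As in Theorem 4.1, a subsequence of $\tilde g_j$ converges to a solution $\tilde g$ with the stated properties.

The maps $\Phi_{j,t}\circ f_j^{-1}$ are isometries between smoothly converging metrics. A further subsequence therefore converges smoothly for $t>0$. Composing the limit with $f$ gives $\Phi_t$. ∎

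**Theorem 4.3 (Characterization of Hölder initial values).** *A Hölder continuous metric $g_0$ is the initial value of a conformal Ricci flow if and only if it satisfies (H). Any two such flows agree on their common interval. In particular, a unique flow starts from every $g_0\in C^\alpha\cap H^1$, $\alpha>0$, with $R(g_0)=-1$.*

**Proof.** *Existence.* Definition 1.1 is invariant under $C^1$ diffeomorphisms. By Proposition 2.1 we may therefore assume that $g_0$ satisfies (2.3) and $R(g_0)=-1$. Let $\tilde g$ be the solution given by Theorem 4.1.

For $m=n-2+\alpha/2$, the right side in Proposition 3.2 is bounded independently of $x$ and $\tau$. So the mean of $\tau^2(|\nabla^2u|^2+|\nabla u|^4)$ over $B(x,\sqrt\tau)\times[\tau/2,\tau]$ is $O(\tau^{\alpha/4})$. By Proposition 3.1 and (3.3), this function is uniformly Lipschitz at the parabolic scale. It is therefore bounded pointwise by a constant times a positive power of $\tau$. Hence, for some $\beta>0$,
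$$|W|^2+|\nabla W|=O(t^{\beta-1}).\tag{4.1}$$

The flow $\Phi_t$ of $-W$ with $\Phi_0=\mathrm{id}$ thus exists, is unique, and is a continuous family of $C^1$ diffeomorphisms. Put $g(t)=\Phi_t^*\tilde g(t)$. For $t>0$ the maps $\Phi_t\circ\Phi_T^{-1}$ are smooth. So $g$ satisfies Definition 1.1 with $f=\Phi_T$.

*Uniqueness under (H).* Given another flow, the solution supplied by Proposition 4.2 equals $\tilde g$ by Theorem 4.1. Its diffeomorphisms equal $\Phi_t$ by (4.1). So the two flows agree for a short time. At a later time the common metric is $C^1$-isometric to an element of $\mathcal M_{-1}$, and the same argument applies.

*Necessity of (H).* Let $f^*\bar g$ be a flow with initial value $g_0$. We work with $\bar g$ on a short interval $(0,T]$ and omit the bar. Constants may depend on the flow. For the moment, covariant derivatives and the $L^2$ norm $\|\cdot\|$ refer to $g(t)$.

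Proposition 4.2 gives $|\nabla^k\mathrm{Rm}|+|\nabla^kp|\le C_kt^{-1-k/2}$. By (1.2), $\frac d{dt}\mathrm{vol}=-n\|E\|^2$, so $\int_0^T\|E\|^2<\infty$. The pressure equation and Bochner's formula give $\|\nabla^2p\|\le Ct^{-1}\|E\|$. From (3.2) we then obtain
$$\frac d{dt}\|E\|^2+\|\nabla E\|^2\le\frac Ct\|E\|^2,\qquad\frac d{dt}\|\nabla E\|^2+\|\nabla^2E\|^2\le\frac Ct\|\nabla E\|^2+\frac C{t^2}\|E\|^2.$$
Multiplying these by $t$ and $t^2$, respectively, gives $\int_0^T\big(t\|\nabla E\|^2+t^2\|\nabla^2E\|^2\big)<\infty$.

Now take $c=g(T)$, with $T$ so small that $|u|\le\epsilon$, and return to the connection of $c$. Integrating the evolution equation of the Christoffel symbols from $T$ gives $|\nabla^ku|\le Ct^{-k/2}$ for $k=1,2$. The metric $\gamma=e^{-\phi}g$ satisfies $\partial_t\gamma=-2e^{-\phi}E$. Therefore $\partial_t\gamma\in L^2_tL^2$ and $t\,\partial_t\gamma\in L^2_tH^2$.

Hardy's inequality, $\|\int_t^Ty\|_{L^2_t}\le2\|ty\|_{L^2_t}$, gives $\gamma\in L^2_tH^2$. We use the trace theorem of [14],
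$$L^2_tH^{\ell+1}\cap H^1_tH^{\ell-1}\subset C^0_tH^\ell.\tag{4.2}$$
It shows that $\gamma$, and hence $\sigma$, converges in $H^1$ as $t\to0$.

Testing (3.4) with $\phi$ bounds $\phi$ in $H^1$. Testing the difference of (3.4) at two times with $\phi(t)-\phi(t')$ then gives
$$\|\nabla(\phi(t)-\phi(t'))\|_{L^2}^2\le C\|\nabla(\sigma(t)-\sigma(t'))\|_{L^2}^2+C\|u(t)-u(t')\|_\infty.$$
So $g(t)\to f_*g_0$ in $C^0\cap H^1$, and $R(f_*g_0)=-1$.

The harmonic coordinates of $g_0$, composed with $f^{-1}$, are $C^1$ harmonic functions of $f_*g_0$. They are thus of class $H^2$, and (H) follows. ∎

### 4.3 The Sobolev range

**Theorem 4.4 (Local existence and uniqueness for $s>\frac n2$).** *Let $s>\frac n2$ and $g_0\in\mathcal M^s_{-1}$. There are $T>0$ and a solution of (1.1) with $g(0)=g_0$ such that*
$$g\in C^0([0,T);H^s)\cap C^\infty((0,T);H^s),\qquad p\in C^\infty((0,T);H^s)\cap L^1(M\times(0,T)).$$
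*It is unique among distributional solutions with $p\in L^1_{\rm loc}([0,T);L^1)$ and $g\in C^0([0,T);W^{1,q})$ for some $q>n$. In particular, it is unique among such solutions in $C^0([0,T);H^s)$.*

**Proof.** The metric $g_0$ satisfies (2.3), so we have the flow $g=\Phi_t^*\tilde g$ constructed in Theorem 4.3. Constants may now depend on $s$. We may shrink $\epsilon$ and $T$.

*Regularity of $\tilde g$.* Let $\|\cdot\|_\ell$ denote the $H^\ell$ norm, and take $\ell\in\{s,s+1,s+2\}$. Consider the smooth approximating solutions. Let $Z$ be either $\partial_t\sigma-\Delta\sigma$ or the term $A(u)\nabla^2u+Q'$ in (3.4). We use the Moser composition estimate and the product estimate
$$\|\partial^if\,\partial^jh\|_{\ell-1}\le C\big(\|f\|_\infty\|h\|_{\ell+1}+\|h\|_\infty\|f\|_{\ell+1}\big),\qquad i+j=2.$$
After interpolating the lower-order terms, these give $\|Z\|_{\ell-1}\le C\epsilon\|u\|_{\ell+1}+C_*$.

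Equation (3.4) therefore implies $\|u\|_{\ell+1}\le C\|\sigma\|_{\ell+1}+C_*$. The heat equation for $\sigma$ then gives
$$\frac d{dt}\|\sigma\|_\ell^2+\frac1C\|u\|^2_{\ell+1}\le C_*.$$
The initial values $\sigma_j(0)$ are bounded in $H^s$, because the conformal correction does not change $\sigma$. Multiply the three inequalities by $1$, $t$ and $t^2$, respectively, integrate, and pass to the limit. We obtain
$$t^{k/2}u\in L^2_tH^{s+1+k}\quad(k=0,1,2),\qquad\partial_t\sigma\in L^2_tH^{s-1}.\tag{4.3}$$
By (4.2), $\sigma\in C^0_tH^s$.

The map $(\sigma,\phi)\mapsto R(g)$ is smooth from $H^s$ to $H^{s-2}$. Its $\phi$-derivative at $g_0$ is $L_{g_0}$, which is an isomorphism $H^s\to H^{s-2}$ by Maxwell [18]. A conformal class contains at most one metric with $R=-1$. So the implicit function theorem gives $\phi\in C^0_tH^s$ near $t=0$, and hence $\tilde g\in C^0_tH^s$.

*Regularity of $\Phi$.* Regard $F_t=\Phi_T\circ\Phi_t^{-1}$ as a vector-valued function, through an embedding of $M$ in Euclidean space. It is smooth for $t>0$, bounded in $C^1$, and satisfies $\partial_tF=dF(W)$ with $F_T=\mathrm{id}$. The Kato–Ponce commutator estimate [11] gives
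$$\Big|\frac d{dt}\|F\|_\ell\Big|\le C_*\big(\|W\|_{C^1}\|F\|_\ell+\|W\|_\ell\big).$$
By (4.1), $\|F_t\|_\ell\le C_*\big(1+\int_t^T\|W\|_\ell\big)$. By (4.3), $t^{k/2}W\in L^2_tH^{s+k}$ for $k=0,1,2$.

Hardy's inequality now gives $F\in L^2_tH^{s+2}$, and the Cauchy–Schwarz inequality gives $\|F_t\|_{s+1}=O(1+|\log t|^{1/2})$. Consequently
$$\|\partial_tF\|_s\le C_*\big(\|W\|_s+\|W\|_\infty\|F\|_{s+1}\big)$$
is square integrable in time. So $F\in C^0_tH^{s+1}$ by (4.2).

For $s>\frac n2$, the $H^{s+1}$ diffeomorphisms form a topological group that acts continuously on $H^s$ tensors [10]. Thus $\Phi_t=F_t^{-1}\circ F_0$ is continuous into $H^{s+1}$, and $g\in C^0_tH^s$. For $t>0$, the pair $(g,p)$ is the pullback of a smooth solution by the fixed map $F_0\in H^{s+1}$. Integrability of $p$ follows from the volume identity in (1.2).

*Uniqueness.* Let $g'$ be a solution in the stated class. Fix $m$ with $\frac2m+\frac nq<1$. We solve the harmonic map heat flow $G_t:(M,g'(t))\to(M,b)$, $G_0=\mathrm{id}$, in the space
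$$W^{1,m}_tL^q\cap L^m_tW^{2,q}\subset C^0_tC^1.$$
Writing $G=\exp^b Y$, the equation is $\partial_tY=g'^{ij}\nabla_i\nabla_jY$ plus terms that are smooth in $(g',Y,\nabla Y)$ and affine in $\nabla g'\in L^\infty_tL^q$. The operator $\partial_t-g_0^{ij}\nabla_i\nabla_j$ has continuous coefficients, so it has maximal $L^m_tL^q$ regularity [6]. The remaining terms define a contraction for a short time. This gives a solution consisting of $C^1$ diffeomorphisms.

The family $h=G_*g'$ lies in $C^0\cap L^2_tH^1$, and $V:=\partial_tG\circ G^{-1}=-W(h)$. We claim that
$$\partial_th+2\,\mathrm{Ric}(h)+\mathcal L_Vh=G_*\big(\partial_tg'+2\,\mathrm{Ric}(g')\big).$$
This is an identity for smooth $g'$ and $G$. Mollify both, and pair with a smooth test tensor. On the left, $h$ converges in $C^0\cap L^2_tH^1$ and $V$ converges in $L^2$. On the right, the pulled-back test tensor converges in $C^0\cap L^2_tH^1$, while $\partial_tg'$ and $\mathrm{Ric}(g')$ converge in $L^2_tH^{-1}+L^1$. This proves the claim.

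Thus $h$ is a weak solution of (3.1), and $h=\tilde g$ by Theorem 4.1. By (4.1), $G=\Phi$, so $g'=g$ for a short time. Restarting this argument at later times, and using the uniqueness in Theorem 4.3, completes the proof. ∎

**Remark.** If $s>\frac n2+2$, then $p=2L_g^{-1}|E|^2$ is continuous into $H^s$ up to $t=0$, and $g\in C^1([0,T);H^{s-2})$. So Theorem 4.4 contains [8, Theorem 4.1]. It also gives uniqueness in the range $\frac n2+2<s\le\frac n2+3$ left open there.

## 5. Non-existence below the critical exponent

Fix $1\le s<\frac n2$. Let $\mathcal X$ be the set of continuous metrics that are limits of elements of $\mathcal M_{-1}$ in the norm of $C^0\cap W^{1,n}\cap H^s$. It is a Baire space, and it is non-empty because $\mathcal M_{-1}$ is [8, Theorem 2.3]. All of its elements have $R=-1$.

**Theorem 5.1 (Generic non-existence).** *For every $g_0$ outside a meagre subset of $\mathcal X$, the system (3.1) has no weak solution with initial value $g_0$ on any interval $[0,T]$. Consequently no conformal Ricci flow has initial value $g_0$.*

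**Proof.** The second assertion follows from the first by Proposition 4.2.

Fix a small $\eta=\eta(n)>0$. Let $\mathcal E_T$ be the set of $g_0\in\mathcal X$ having a weak solution on $[0,T]$ with $|g(t)-g_0|_{g_0}\le\eta^2$. Every initial value of a weak solution lies in some $\mathcal E_{1/j}$. It therefore suffices to find, arbitrarily close to a given $c\in\mathcal M_{-1}$, an open set that misses $\mathcal E_T$.

We choose parameters in the following order: $L$ large, $\theta$ small, $\kappa$ large, $\lambda$ small. Constants may depend on $b$, $c$ and $s$. Their dependence on the parameters is shown by subscripts.

*Step 1: a Euclidean model.* Take $\beta\in C^\infty_c(0,1)$ with $\int\beta^2=1$. On $\mathbb R^n$, put $r=|x|$, $y=L^{-1}\log r$, and
$$U=1+\eta\int_y^\infty\beta^2,\qquad P=\frac{4\beta(y)}r\Big(\frac{(n-1)\eta}{LU}\Big)^{1/2}.$$
Then $U=1+\eta$ for $r\le1$, and $U=1$ for $r\ge e^L$. Differentiation gives
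$$-a\Delta U-\tfrac14P^2U=O(L^{-2}r^{-2}).$$

Let $S_1,S_2$ be orthonormal trace-free symmetric matrices acting on the $(x^1,x^2)$-plane. Define
$$\gamma=\exp\Big(\kappa^{-1}P\,\big(\cos(\kappa x^n)S_1+\sin(\kappa x^n)S_2\big)\Big).$$
We have $\det\gamma=1$, and the oscillation is in the direction $x^n$, transverse to that plane. So (2.1) and (2.2) give $R(\gamma)=-\frac14P^2+O_L(\kappa^{-1})$. Likewise $\Delta_\gamma U=\Delta U+O_L(\kappa^{-1})$. Hence the scalar curvature of $U^{4/(n-2)}\gamma$ is supported in $1\le r\le e^L$, where it is $O(L^{-2}r^{-2})+O_L(\kappa^{-1})$.

Let $\Xi(x)=U^{2/(n-2)}x$. For large $L$ this is a diffeomorphism, equal to the identity for $r\ge e^L$. The tensor $\Xi^*\delta-U^{4/(n-2)}\delta$ is supported in the same annulus and is $O(L^{-1})$, with gradient $O(L^{-1}r^{-1})$. Also $|\partial\gamma|\le CL^{-1/2}r^{-1}+C_L\kappa^{-1}$ there. Thus $\mathfrak g=\Xi_*(U^{4/(n-2)}\gamma)$ is Euclidean for $r\ge e^L$, and since $n\ge3$,
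$$\|\mathfrak g-\delta\|_\infty+\|\partial\mathfrak g\|_{L^n}+\|R(\mathfrak g)\|_K+\|R(\mathfrak g)\|_{L^{n/2}}\le CL^{-1/6}+C_L\kappa^{-1}.\tag{5.1}$$
All four norms are scale-invariant.

*Step 2: transplanting the model.* In normal coordinates for $c$, let $B=\{r\le\lambda e^L\}$ and
$$\hat g=c+(\mathfrak g-\delta)(x/\lambda),\qquad\Xi_\lambda(x)=\lambda\,\Xi(x/\lambda).$$
The function $f=R(\hat g)+1$ is supported in $B$, where it equals $\lambda^{-2}R(\mathfrak g)(x/\lambda)+O_{L,\kappa}(1)$. By (5.1), $\hat g-c$ is small in $C^0\cap W^{1,n}$, and $f$ is small in the norms of $K$ and $L^{n/2}$. Moreover, $\|\hat g-c\|_{H^s}\le C_{L,\kappa}\lambda^{n/2-s}$.

Proposition 2.2 gives $g^\sharp=(1+\psi)^{4/(n-2)}\hat g\in\mathcal M_{-1}$, with $\psi$ uniformly small. By (2.5), $\Delta_{\hat g}\psi$ is small in $L^{n/2}\subset W^{-1,n}$. Since $\hat g$ is uniformly close to $c$, it follows that $\psi$ is small in $W^{1,n}$.

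Testing (2.5) with $\psi$ gives $\|\psi\|_{H^1}\le C\|f\|_{L^{2n/(n+2)}}\le C_{L,\kappa}\lambda^{n/2-1}$. Apply interior estimates to $\psi$ minus its mean on balls of radius $\lambda$, and sum over a cover. For integers $m\ge2$ this gives
$$\lambda^m\|\nabla^m\psi\|_{L^2}\le C_{L,\kappa,m}\big(\lambda\|\psi\|_{H^1}+\lambda^{n/2}\big).$$
By interpolation, $\|\psi\|_{H^s}\le C_{L,\kappa}\lambda^{n/2-s}$. So $g^\sharp$ is as close to $c$ in $\mathcal X$ as we wish.

*Step 3: a neighbourhood of $g^\sharp$ misses $\mathcal E_T$.* Suppose that $g_0\in\mathcal E_T$ is sufficiently close to $g^\sharp$, and let $g$ be its solution. Use $c$ as the reference metric on $[0,t_1]$, where $t_1=\theta\lambda^2\le T$.

Let $g_1$ be the smooth solution of (3.1) starting from $c$. It satisfies $|u_1|+|\nabla u_1|\le Ct$, so (3.9) holds. Let $g_2=\Xi_\lambda^*g$. By construction,
$$u_2=\tfrac4{n-2}\log U(x/\lambda)\,I+O(\eta^2),$$
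with a dimensional implied constant. For small $\eta$ we therefore have $|u_2|\le\epsilon_1$, and $|z|=|u_2-u_1|\ge\eta/C$ on $\{r\le\lambda\}$. Sobolev's inequality gives
$$\|z(t)\|^2_{H^1}\ge\lambda^{n-2}/C\qquad\text{for almost every }t\le t_1.\tag{5.2}$$

On the other hand, the conformal class of $\Xi_\lambda^*g^\sharp$ agrees with that of $c$ outside $B$. On $B$ the two differ by $O_L(\kappa^{-1}+\lambda^2)$. Hence $\|\xi(0)\|^2_{L^2}\le C_L\kappa^{-2}\lambda^n$.

The family $g_2$ solves (3.1) with $b$ replaced by $\Xi_\lambda^*b$. The difference $D$ of the two background connections is supported in $B$, and $\lambda|D|+\lambda^2|\nabla D|\le C_L$. In the proof of Proposition 3.4, this leaves (3.11) unchanged. It adds to the equation for $\xi$ a term bounded by
$$C\big(|\nabla D|+|D||\nabla u_2|\big)\le C_L\big(\lambda^{-2}1_B+\lambda^{-1}|\nabla z|\big).$$
That proof therefore gives
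$$\frac d{dt}\|\xi\|^2_{L^2}+\frac1C\|z\|^2_{H^1}\le C_L\lambda^{-2}\|\xi\|^2_{L^2}+C_L\lambda^{n/2-2}\|\xi\|_{L^2}.$$
The last term is at most $t_1^{-1}\|\xi\|_{L^2}^2+C_Lt_1\lambda^{n-4}$. Gronwall's inequality yields
$$\int_0^{t_1}\|z\|^2_{H^1}\le C_L\lambda^n(\kappa^{-2}+\theta^2).$$
Comparison with (5.2) gives $\theta\le C_L(\kappa^{-2}+\theta^2)$. This is false for $\theta=1/(2C_L)$ and large $\kappa$. So $\mathcal E_T$ is nowhere dense. ∎

**Remarks.**

1. Since $W^{1,n}\subset H^1$, the last assertion of Theorem 4.3 is false for $\alpha=0$. The classical Ricci–DeTurck flow does start from all the metrics in Theorem 5.1 [22], so the obstruction is due to the constraint.
2. At $s=\frac n2$ our result holds in the DeTurck gauge. Removing the gauge gives a smooth solution of (1.1) for $t>0$. We do not claim that this solution attains $g_0$ in the sense of Definition 1.1, because (4.1) is not available there. We also do not characterize the initial values among all continuous metrics.
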